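\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Power series for high contrast Bloch spectra\\ without layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Lipton and Viator on the Bloch spectrum of a high contrast crystal. The theorem continues the band structure to complex contrast and gives an explicit disk on which spectral branches stay separated and their power series converge. Here the radius is read off from a single energy inequality, and the exceptional contrasts are shown to be discrete by reflecting across the interface. No Green's functions or boundary integral operators are used. The periodic and quasi-periodic cases are proved together, in every dimension $N\ge2$ and for $C^1$ inclusions, and the series converge uniformly on the closed disk.
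\end{abstract}

\section{Introduction}
\label{introduction}

When the two constituents of a photonic or acoustic crystal differ greatly, its frequencies lie close to those of a limit problem posed on the inclusions. To use this at finite contrast one needs an expansion about the limit and a bound on its range of validity. Lipton and Viator \cite{LV} obtained both. This paper gives an elementary proof of their result.

Let $Y=(0,1)^N$, $N\ge2$, be the period cell. The inclusions form a nonempty open set $D$ with $C^1$ boundary and $\overline D\subset Y$, and the host is $E=Y\setminus\overline D$. The periodic coefficient $a$ equals $1$ in $D$ and $k$ in $E$. A Bloch wave with quasi-momentum $\alpha\in Y^\star=(-\pi,\pi]^N$ and eigenvalue $\lambda$ is a nonzero solution of
\begin{equation}
-\nabla\cdot(a\nabla h)=\lambda h\ \hbox{ in }\mathbb R^N,\qquad
h(x+p)=e^{i\alpha\cdot p}h(x)\ \hbox{ for }p\in\mathbb Z^N .
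\label{bloch}
\end{equation}
The main theorem of \cite{LV} is Theorem 7.5 there, with the detailed statements given in Theorems 7.1 and 7.2 and the error estimate in Theorem 7.4. It concerns $N=2,3$ and $C^{1,\gamma}$ inclusions, and has two parts. First, the eigenvalue problem extends to all complex $k$ outside a sequence of real values fixed by the quasi-periodic resonances of the crystal. Second, each eigenvalue group is isolated and analytic for $|1/k|<r^*$. The radius $r^*$ is explicit in terms of $\alpha$, the lowest resonance and the spacing of the limit spectrum. Both parts are proved here, with the same $r^*$; see Theorems \ref{separation} and \ref{main}.

The proof in \cite{LV} has two substantial steps, and we replace both. The first identifies the resonances with the eigenvalues of a Neumann--Poincar\'e operator. It calls on quasi-periodic Green's functions, invertibility of the single layer potential, jump relations, Plemelj symmetrization and compactness on $H^{-1/2}(\partial D)$. In its place we compare a function harmonic in each phase with its own mirror image across $\partial D$; see Lemma \ref{reflection}. The second step expands the solution operator in resonant modes and maximizes over the expansion to bound its norm. In its place we test the equation for the difference of the finite and infinite contrast solutions against that difference. The radius then comes from the one line \eqref{key}. We keep the variational setting of \cite{LV}, and we finish as they do with the classical perturbation argument of Sz.-Nagy and Kato \cite{Kato}. No result of \cite{LV} is assumed.

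Analytic dependence on the contrast was first exploited for effective conductivities \cite{Bergman}, \cite{GP}, and the work of \cite{Bruno} uses extension inequalities to keep the singularities away from infinite contrast. The limit Bloch spectrum is identified in \cite{HL}, \cite{Zhikov}, and asymptotic expansions about it are found in \cite{AKSZ}. The method of \cite{LV} has since been applied to band gaps \cite{LV2}, to elasticity \cite{LP} and to Maxwell's equations \cite{LVJA}. The recent paper \cite{JLV} still relies on it, and we know of no other derivation of $r^*$. Convergent series for the source problem are constructed in \cite{CDP} by alternating Dirichlet and Neumann problems. Analyticity of eigenpairs in a neighborhood of infinite contrast, for bounded as well as periodic media, is announced in \cite{GKV}.

Both of our replacements have precedents. Splitting off the kernel of the stiff part of the energy is a standard device for degenerating problems and is developed abstractly in \cite{CKS}. Describing resonances by the partition of energy between the phases goes back to Poincar\'e, see \cite{KPS}, and bounding them by a reflection is an idea of Ahlfors \cite{Ahlfors}. Closest to Lemma \ref{reflection} is the work on sign changing coefficients, where well-posedness is obtained from local reflections \cite{BCC} and from reflections combined with Dirichlet's principle \cite{Nguyen}. Our contribution is to show that these elementary ideas yield the whole theorem, constants included.

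The rest of the paper is arranged as follows. Section \ref{setting} introduces the energy space and proves that the resonances are discrete. Section \ref{complex} continues the problem to complex contrast, and section \ref{limit} identifies the limit spectrum. The main theorems are stated in section \ref{radius} and proved in section \ref{derivation}. Only textbook facts about $H^1$, compact operators and Riesz projections are quoted.

\section{Energy Space, Reflection and Quasi-periodic Resonances}
\label{setting}

Fix $\alpha\in Y^\star$; dependence on $\alpha$ is suppressed from now on. Let $L$ and $H$ be the spaces of $\alpha$ quasi-periodic functions in $L^2_{loc}(\mathbb R^N)$ and $H^1_{loc}(\mathbb R^N)$. When $\alpha=0$ we also require zero mean over $Y$, which only discards the constant solution of \eqref{bloch}. Write $(u,v)$ and $\|u\|_2$ for the inner product and norm of $L^2(Y)$, and $\|\cdot\|_{\mathcal L}$ for the operator norm on $L$. For $G=D,E,Y$ put
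\[
\langle u,v\rangle_G=\int_G\nabla u\cdot\nabla\bar v\,dx,\qquad \|u\|_G^2=\langle u,u\rangle_G ,
\]
and omit the subscript when $G=Y$. Expansion in the exponentials $e^{i(2\pi n+\alpha)\cdot x}$, $n\in\mathbb Z^N$, gives
\begin{equation}
\|u\|^2\ge\kappa\|u\|_2^2\quad\hbox{on }H,\qquad
\kappa=\begin{cases}|\alpha|^2,&\alpha\ne0,\\ 4\pi^2,&\alpha=0.\end{cases}
\label{poincare}
\end{equation}
So $\langle\cdot,\cdot\rangle$ makes $H$ a Hilbert space. The embedding $J:H\to L$ is compact by Rellich's theorem. Its adjoint satisfies $\langle J^*f,v\rangle=(f,v)$, so $J^*$ is the inverse of $-\Delta$.

Define a bounded self-adjoint operator $T$ on $H$ by $\langle Tu,v\rangle=\half\langle u,v\rangle_E-\half\langle u,v\rangle_D$. Then
\begin{equation}
\langle(\half+T)u,v\rangle=\langle u,v\rangle_E,\qquad
\langle(\half-T)u,v\rangle=\langle u,v\rangle_D .
\label{T}
\end{equation}
The eigenspaces of $T$ for $\half$ and $-\half$ are therefore
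\[
W_1=\{u\in H:\nabla u=0\hbox{ in }D\},\qquad W_2=\{u\in H:\nabla u=0\hbox{ in }E\},
\]
and $T$ preserves $W_3=(W_1\oplus W_2)^\perp$. The \emph{quasi-periodic resonances} are the eigenvalues of $T$ on $W_3$, that is, its eigenvalues in $(-\half,\half)$.

\begin{lemma}
\label{reflection}
The operator $T$ is compact on $W_3$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. We first construct a nearly isometric reflection across $\partial D$. Write $D=\{\rho<0\}$, where $\rho\in C^1(\mathbb R^N)$ and $\nabla\rho\neq0$ on $\partial D=\{\rho=0\}$. Take a smooth vector field $X$ uniformly close to $\nabla\rho/|\nabla\rho|^2$ on $\partial D$ and set
\[
\Phi(x)=x-2\rho(x)X(x).
\]
This $C^1$ map fixes each point of $\partial D$. Its derivative there is $I-2X\nabla\rho^{\mathsf T}$, which is as close as we please to the orthogonal reflection in the tangent plane. Since $\partial D$ is compact, the inverse function theorem makes $\Phi$ a diffeomorphism of a thin neighborhood $U\Subset Y$ of $\partial D$ onto a subset of $Y$, and we may arrange that
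\begin{equation}
|\Phi'|^2\le(1+\varepsilon)^2|\det\Phi'|\quad\hbox{in }U,
\label{distortion}
\end{equation}
where $|\Phi'|$ is the operator norm. For thin $U$ the map also exchanges the phases. Indeed $\rho(\Phi(x))=\rho(x)\,[1-2X(x)\cdot\nabla\rho(\xi)]$ for some $\xi$ between $x$ and $\Phi(x)$, and the bracket is close to $-1$. Fix $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $\partial D$.

Now let $u\in W_3$. The function $w=\eta\,(u\circ\Phi)\in H^1_0(Y)$ has the same trace as $u$ on $\partial D$. So the function equal to $u-w$ in $D$ and to $0$ in $E$, extended quasi-periodically, belongs to $W_2$ (after subtracting its mean if $\alpha=0$). It is orthogonal to $u$, which says $\|u\|_D^2=\langle u,w\rangle_D$. The Cauchy--Schwarz inequality and a change of variables using \eqref{distortion} give
\[
\|u\|_D\le\|w\|_D\le(1+\varepsilon)\|u\|_E+C_\varepsilon\|u\|_2 ,
\]
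where the last term comes from $\nabla\eta$. Since $u\perp W_1$, the same argument applies with $D$ and $E$ exchanged. Hence
\begin{equation}
|\langle Tu,u\rangle|\le\bigl|\,\|u\|_E-\|u\|_D\bigr|\,\|u\|
\le\varepsilon\|u\|^2+C_\varepsilon\|u\|_2\|u\| .
\label{balance}
\end{equation}
If $u_n\rightharpoonup0$ in $W_3$, then $\|u_n\|$ is bounded and $\|u_n\|_2\to0$. As $\varepsilon$ is arbitrary, \eqref{balance} gives $\langle Tu_n,u_n\rangle\to0$. Apply this to the weakly null sequences $u_n\pm Tu_n$ and subtract to get $4\|Tu_n\|^2\to0$.
\end{proof}

The space $W_3$ is infinite dimensional, because the traces on $\partial D$ of elements of $H$ form an infinite dimensional space while those of $W_1\oplus W_2$ are locally constant. By the spectral theorem the resonances form a sequence $\mu_i\to0$ in $(-\half,\half)$, and
\begin{equation}
\sigma(T|_{W_3})=\{\mu_i\}_{i\in\mathbb N}\cup\{0\},\qquad
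\mu^-:=\inf_i\mu_i\in(-\half,0].
\label{resonances}
\end{equation}
The estimates needed later are carried by the subspace $V=W_2^\perp=W_1\oplus W_3$.

\begin{corollary}
\label{three}
Every nonzero $v\in V$ satisfies
\[
\|v\|_E^2\ge(\half+\mu^-)\|v\|^2,\qquad
\|v\|_D^2\le(\half-\mu^-)\|v\|^2,\qquad
\|v\|^2>\kappa\|v\|_2^2 .
\]
\end{corollary}

\begin{proof}
The first two inequalities follow from \eqref{T}, since $T\ge\mu^-$ on $V$. Equality in \eqref{poincare} would make $v$ a finite sum of exponentials with $-\Delta v=\kappa v$. But $v\perp W_2$, so $v$ is harmonic in $D$. The real analytic function $v$ would then vanish in $D$, and hence everywhere.
\end{proof}

\section{Bloch Spectrum for Complex Contrast}
\label{complex}

For $k\in\mathbb C$ put $T_k=k(\half+T)+(\half-T)$, so that
\begin{equation}
\langle T_ku,v\rangle=k\langle u,v\rangle_E+\langle u,v\rangle_D .
\label{Tk}
\end{equation}
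Thus $T_k$ represents $-\nabla\cdot a\nabla$ as a map from $H$ to its dual, and the weak form of \eqref{bloch} is $T_kh=\lambda J^*Jh$. Introduce the compact subsets of the real axis
\[
Z=\Bigl\{\frac{\mu_i-1/2}{\mu_i+1/2}\Bigr\}_{i\in\mathbb N}\cup\{-1,0\},\qquad
S=\Bigl\{\frac{\mu_i+1/2}{\mu_i-1/2}\Bigr\}_{i\in\mathbb N}\cup\{-1\}.
\]
They can accumulate only at $-1$, and the largest element of $S$ is
\[
z^*=\frac{\mu^-+1/2}{\mu^--1/2}<0 .
\]
Let $P_2$ be the orthogonal projection of $H$ onto $W_2$.

\begin{theorem}
\label{extension}
The operator $T_k$ is invertible exactly when $k\notin Z$, and its inverse is holomorphic there. The solution operator $A(z)=JT_{1/z}^{-1}J^*$ extends to a holomorphic family of compact operators on $L$ for $z\in\mathbb C\setminus S$, with $A(0)=JP_2J^*$ self-adjoint and nonnegative. For $k\notin Z$ the Bloch eigenvalues are the reciprocals of the nonzero eigenvalues of $A(1/k)$. They have finite multiplicity and no finite accumulation point.
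\end{theorem}

\begin{proof}
The spectrum of $T_k$ consists of the numbers $k(\half+\mu)+(\half-\mu)$ with $\mu\in\sigma(T)=\{\mu_i\}\cup\{0,\pm\half\}$. One of them vanishes exactly when $k\in Z$. The inverse is holomorphic elsewhere because $T_k$ is affine in $k$. In the same way the restriction $C(z)$ of $(\half+T)+z(\half-T)$ to $V$ has a holomorphic inverse for all $z\notin S$, including $z=0$. Now $T_{1/z}$ is the identity on $W_2$ and equals $C(z)/z$ on $V$, so
\begin{equation}
A(z)=JP_2J^*+z\,JC(z)^{-1}(I-P_2)J^* .
\label{A}
\end{equation}
This is the required extension, and it is compact because $J$ is. Finally, for $k\notin Z$ the equation $T_kh=\lambda J^*Jh$ is equivalent to $h=\lambda A(1/k)h$. The nonzero spectrum of a compact operator consists of isolated eigenvalues of finite algebraic multiplicity \cite[Theorem III.6.26]{Kato}.
\end{proof}

\section{Spectrum at Infinite Contrast}
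\label{limit}

The radius will depend on the spacing of $\sigma(A(0))$. We include the known description of this set \cite{HL}, \cite{Zhikov}, \cite{LV} to make the radius explicit. It plays no part in the later proofs. Let $\psi_j$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ on $D$, with eigenvalues $\delta_j$, and put $a_j=\int_D\psi_j\,dx$.

\begin{theorem}
\label{limitspectrum}
Suppose $E$ is connected. For $\alpha\ne0$ the nonzero eigenvalues of $A(0)$ are the numbers $1/\delta_j$. For $\alpha=0$ they are the numbers $1/\nu$, where $\nu$ is either a Dirichlet eigenvalue having an eigenfunction of zero mean or a positive root of
\begin{equation}
\nu\sum_{a_j\ne0}\frac{a_j^2}{\nu-\delta_j}=1 .
\label{secular}
\end{equation}
\end{theorem}

\begin{proof}
The equation $A(0)u=u/\nu$ says that $u\in W_2$ and $\langle u,w\rangle=\nu(u,w)$ for all $w\in W_2$. Elements of $W_2$ are constant on the periodically extended host. For $\alpha\ne0$ quasi-periodicity forces the constant to be zero, so $W_2=H^1_0(D)$ and we have the Dirichlet problem.

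For $\alpha=0$ the elements of $W_2$ are $u=\tilde u-\gamma$, with $\tilde u=\sum c_j\psi_j\in H^1_0(D)$ and $\gamma=\int_D\tilde u\,dx=\sum a_jc_j$. The equation becomes $-\Delta\tilde u=\nu(\tilde u-\gamma)$ in $D$, or $(\nu-\delta_j)c_j=\nu\gamma a_j$ for all $j$. Solutions with $\gamma=0$ are the Dirichlet eigenfunctions of zero mean. If $\gamma\ne0$, then $\nu\neq\delta_j$ whenever $a_j\ne0$, and $\gamma=\sum a_jc_j$ gives \eqref{secular}. Conversely, at a root take $c_j=\nu a_j/(\nu-\delta_j)$ when $a_j\ne0$ and $c_j=0$ otherwise. Then $\sum\delta_jc_j^2<\infty$, and we obtain a solution with $\gamma=1$.
\end{proof}

\section{Convergence Radius and Separation of Spectral Branches}
\label{radius}

Let $\beta_0>0$ be an eigenvalue of $A(0)$ of multiplicity $m$. Let $\Gamma$ be a positively oriented simple closed contour in the resolvent set of $A(0)$ that encloses $\beta_0$ and no other point of $\sigma(A(0))$. Set
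\begin{equation}
d=\dist(\Gamma,\sigma(A(0))),\qquad
r^*=\frac{\kappa d\,|z^*|}{\frac{1}{1/2-\mu^-}+\kappa d}<|z^*| ,
\label{rstar}
\end{equation}
with $\kappa$ as in \eqref{poincare}, and write $R(\zeta,z)=(A(z)-\zeta)^{-1}$.

\begin{theorem}
\label{separation}
For each $\alpha\in Y^\star$ and each such $\beta_0$ and $\Gamma$ there is an $r>r^*$ with the following properties.
\begin{enumerate}
\item For $|z|<r$ the contour $\Gamma$ lies in the resolvent set of $A(z)$, and so divides its spectrum into an inner and an outer part. The inner part lies in the disk $|\zeta-\beta_0|<d$.
\item The spectral projection of the inner part,
\[
P(z)=-\frac1{2\pi i}\oint_\Gamma R(\zeta,z)\,d\zeta ,
\]
is holomorphic for $|z|<r$.
\item For $|z|<r$ the invariant subspace $M(z)=P(z)L$ is isomorphic to $M(0)$. So the inner part is a group of $m$ eigenvalues $\beta_1(z),\dots,\beta_m(z)$, counted with algebraic multiplicity.
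\item Every symmetric polynomial in $\beta_1(z),\dots,\beta_m(z)$ is holomorphic for $|z|<r$. In particular the power series of their mean,
\[
\hat\beta(z)=\frac1m\operatorname{tr}\bigl(A(z)P(z)\bigr)=\beta_0+\sum_{n=1}^\infty b_nz^n ,
\]
converges absolutely and uniformly for $|z|\le r^*$.
\item For $|z|<r^*$ and $p\ge0$,
\[
\Bigl|\hat\beta(z)-\beta_0-\sum_{n=1}^pb_nz^n\Bigr|\le\frac{d\,|z|^{p+1}}{(r^*)^p(r^*-|z|)} .
\]
\end{enumerate}
\end{theorem}

In terms of the contrast $k$ the conclusions read as follows.

\begin{theorem}
\label{main}
Let $\alpha\in Y^\star$. The operator $-\nabla\cdot(k\chi_E+\chi_D)\nabla$ on $H$ and its inverse are holomorphic for $k\in\mathbb C\setminus Z$. The Bloch eigenvalues have finite multiplicity and are the reciprocals of the nonzero eigenvalues of $A(1/k)$. Each group $\lambda_j(k,\alpha)=1/\beta_j(1/k)$, $1\le j\le m$, is analytic on a neighborhood of $\{|k|\ge1/r^*\}\cup\{\infty\}$, in the sense that $\hat\beta(1/k)$, its reciprocal and all symmetric polynomials in the $\lambda_j$ are holomorphic there. When $m=1$ the eigenvalue itself is holomorphic there.
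\end{theorem}

\begin{remark}
\label{comparison}
The two values of $\kappa$ in \eqref{rstar} give the radii of Theorems 7.1 and 7.2 of \cite{LV}, where $\mu^-$ is the number $\mu^-(\alpha)$ of section 12 of that paper. Since $r^*$ increases with $\mu^-$, any lower bound for $\mu^-$ in $(-\half,0]$ may be used in $z^*$ and $r^*$ instead. In \cite{LV} analyticity of a group refers to its mean $\hat\beta$. The space called $W_3$ there differs from ours only by eigenfunctions with eigenvalue $\pm\half$. The hypothesis $\mu^-(\alpha)>-\half$ made there excludes the value $-\half$ and amounts to connectedness of $E$; under it $\mu^-$ and $A(z)$ are the same as here. We have listed the limit point $-1$ in $Z$ and $S$ explicitly. It cannot be omitted, since $T_{-1}=-2T$ is compact on $W_3$.
\end{remark}

\section{Derivation of the Radius from an Energy Inequality}
\label{derivation}

Both theorems rest on the following bound.

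\begin{lemma}
\label{energy}
If $|z|\le r^*$, then $\|A(z)-A(0)\|_{\mathcal L}<d$.
\end{lemma}

\begin{proof}
We may assume $z\ne0$ and put $k=1/z$. By \eqref{rstar} the condition $|z|\le r^*$ is the same as
\[
|k|(\half+\mu^-)-(\half-\mu^-)\ge\frac1{\kappa d}.
\]
Let $f\in L$ and $v=(A(z)-A(0))f$. By \eqref{A} we have $v\in V$ and $T_kv=(I-P_2)J^*f$, so $\langle T_kv,v\rangle=(f,v)$. If $v\ne0$, then \eqref{Tk} and Corollary \ref{three} give
\begin{equation}
\|f\|_2\|v\|_2\ \ge\ |\langle T_kv,v\rangle|\ \ge\ |k|\,\|v\|_E^2-\|v\|_D^2\ \ge\ \frac{\|v\|^2}{\kappa d}\ >\ \frac{\|v\|_2^2}{d}.
\label{key}
\end{equation}
Thus $\|v\|_2<d\|f\|_2$ for every $f\ne0$. The lemma follows because a compact operator on a Hilbert space attains its norm.
\end{proof}

What remains is standard perturbation theory. We use Riesz's decomposition theorem \cite[Theorem III.6.17]{Kato}: if a simple closed contour $\Gamma$ lies in the resolvent set of a bounded operator $A$, then $-\frac1{2\pi i}\oint_\Gamma(A-\zeta)^{-1}d\zeta$ is a projection commuting with $A$. The spectra of $A$ on its range and kernel are the parts of $\sigma(A)$ inside and outside $\Gamma$.

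\begin{proof}[Proof of Theorem \ref{separation}]
By Lemma \ref{energy} and continuity there are $r\in(r^*,|z^*|)$ and $q<1$ such that $\|A(z)-A(0)\|_{\mathcal L}\le qd$ for $|z|\le r$. Suppose $\dist(\zeta,\sigma(A(0)))\ge d$. Since $A(0)$ is self-adjoint, $\|R(\zeta,0)\|_{\mathcal L}\le1/d$. Hence $A(z)-\zeta$ is invertible, and
\[
R(\zeta,z)=R(\zeta,0)\sum_{n=0}^\infty\bigl[(A(0)-A(z))R(\zeta,0)\bigr]^n
\]
converges uniformly in these $\zeta$ and $z$. So $\sigma(A(z))$ is covered by the open disks of radius $d$ centered on $\sigma(A(0))$. None of these disks meets $\Gamma$, and only the one about $\beta_0$ lies inside it. This proves property 1. Integrating the series over $\Gamma$ proves property 2.

Fix $|z_0|<r$ and take $z$ so near $z_0$ that $\|P(z)-P(z_0)\|_{\mathcal L}<1$. Then $P(z):M(z_0)\to M(z)$ and $P(z_0):M(z)\to M(z_0)$ are both injective. So $\dim M(z)$ is locally constant and therefore equal to $m$, which is property 3. Both maps are then isomorphisms, and $A(z)|_{M(z)}$ is similar to the operator
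\[
\bigl[P(z_0)P(z)|_{M(z_0)}\bigr]^{-1}P(z_0)A(z)P(z)
\]
on the fixed space $M(z_0)$. This is an $m\times m$ matrix holomorphic in $z$. Its characteristic polynomial $\prod_j(\zeta-\beta_j(z))$ thus has holomorphic coefficients. Since $r>r^*$, property 4 follows.

Property 1 gives $|\hat\beta(z)-\beta_0|<d$ on $|z|=r^*$, so $|b_n|\le d\,(r^*)^{-n}$ by Cauchy's inequality. Summing $|b_n||z|^n$ over $n>p$ gives property 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions for $k\in\mathbb C\setminus Z$ are contained in Theorem \ref{extension}. The point $0$ belongs to the spectrum of the compact operator $A(0)$ and so lies outside $\Gamma$. By property 1 the numbers $\beta_j(z)$ and their mean lie in a disk inside $\Gamma$, so none of them vanishes for $|z|<r$. A symmetric polynomial in the $1/\beta_j$ is a symmetric polynomial in the $\beta_j$ divided by a power of $\beta_1\cdots\beta_m$. Property 4 with $z=1/k$ completes the proof.
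\end{proof}

\end{document}
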